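\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hyp}{\mathrm H^2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm U}
\newcommand{\cL}{\mathcal L}
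\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Xb}{\overline X{}}
\newcommand{\Ab}{\overline A{}}

\begin{document}

\title{The unstable limits of K\"ahler--Einstein 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spaces that are noncollapsed Gromov--Hausdorff limits of locally K\"ahler--Einstein $4$-manifolds of two different diffeomorphism types, and we classify them when the Einstein constant is nonnegative. In the Ricci-flat case they form exactly four families of flat orbifolds. Two of these contain the examples of Bellati and Bustamante, and one of the others joins the $K3$ manifold to the Hitchin manifold. For positive Einstein constant there are exactly two such spaces up to scale. For negative Einstein constant we determine, up to finite index, the pairs of fundamental groups that occur for K\"ahler--Einstein surfaces. In particular, one group can be trivial while the other has exponential growth.

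We also prove that, under bounds on the Ricci curvature and the self-dual Weyl curvature, the oriented limit of a noncollapsed sequence determines its eventual diffeomorphism type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How much of the topology of a manifold can be read from a nearby metric space? For a noncollapsing sequence with a lower Ricci bound, a compact smooth Gromov--Hausdorff limit is diffeomorphic to all late terms \cite{CC}. In dimension four, under a two-sided Ricci bound, a general limit is an orbifold with isolated singularities, and only finitely many diffeomorphism types can approach it \cite{And,AC,CN}. More than one type can occur. Answering a question of Pan, Brena \cite{Bre} found $4$-manifolds with $\Ric\ge0$ and fundamental groups $1$ and $\Z_2$ that have a common noncollapsed limit.

Bellati and Bustamante \cite{BB} recently obtained Ricci-flat examples. By Hitchin \cite{Hit}, a closed nonflat locally hyperk\"ahler $4$-manifold is a $K3$, Enriques or Hitchin manifold, with fundamental group $1$, $\Z_2$ or $\Z_2\times\Z_2$. Theorems~1.1 and~1.2 of \cite{BB} give one flat orbifold that is a limit of the first two types, and one that is a limit of the last two. The same paper proves that $b_2^+$ is stable for locally K\"ahler manifolds with bounded Ricci curvature, once orientations are taken into account. It deduces that a limit shared by two of Hitchin's types is flat, and that none is shared by all three. It does not decide whether the first and third types can meet.

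We call a closed, connected, oriented Einstein $4$-manifold \emph{locally K\"ahler--Einstein} if near each point its metric is K\"ahler for a complex structure inducing the orientation.

\begin{definition}\label{def:unstable}
A compact metric space $X$ is an \emph{unstable limit} if it is the Gromov--Hausdorff limit of two sequences $(Y_i)$, $(Y_i')$ of locally K\"ahler--Einstein $4$-manifolds, with bounded Einstein constants and volumes bounded away from zero, such that $Y_i$ is not diffeomorphic to $Y_i'$ for any $i$.
\end{definition}

Such an $X$ is an Einstein orbifold, and we denote its Einstein constant by $\lambda$.

\begin{question}\label{q}
Which spaces are unstable limits, and which manifolds converge to them?
\end{question}

We answer Question~\ref{q} completely for $\lambda\ge0$. Below, $\Ab_3$ denotes the singularity $\frac14(1,1)$, which is $A_3$ with its orientation reversed.

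\begin{theorem}\label{thm:flat}
The unstable limits with $\lambda=0$ are exactly the four torus quotients $X_1,\dots,X_4$ of Section~\ref{sec:flat}, equipped with arbitrary flat orbifold metrics. Their point groups, their singularities in a suitable orientation, and the two manifolds converging to them are as follows.
\[
\begin{array}{c|c|c|c}
 &\text{point group}&\text{singularities}&\text{manifolds}\\ \hline
X_1&\Z_4&4A_3+6A_1&K3\text{ and Enriques}\\
X_2&\text{dihedral of order }8&2A_3+3A_1&\text{Enriques and Hitchin}\\
X_3&Q_8&6A_3+A_1&K3\text{ and Hitchin}\\
X_4&(Q_8\times\Z_4)/\Z_2&3A_3+\Ab_3&\text{Enriques and Hitchin}
\end{array}
\]
In particular, any two of Hitchin's three types have a common noncollapsed limit.
\end{theorem}

The examples of \cite{BB} are $X_1$ and $X_2$ with the metric of the square lattice. The orbifold $X_3$ is a known degeneration of $K3$ surfaces (see \cite{Bertin,Fuj} for such torus quotients). The new point is that Hitchin manifolds converge to it as well.

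The instability is not confined to Ricci-flat metrics. Write the unit sphere as $\CC\cup\{\infty\}$, and consider the commuting isometries
\begin{equation}\label{eq:sr}
s(z,w)=(w,-z),\qquad r(z,w)=(1/z,1/w)
\end{equation}
of $S^2\times S^2$.

\begin{theorem}\label{thm:pos}
There are exactly two unstable limits with $\lambda=1$, namely
\[
X_5=(S^2\times S^2)/\langle s\rangle,\qquad X_6=(S^2\times S^2)/\langle s,r\rangle .
\]
They are limits of K\"ahler--Einstein del Pezzo surfaces of degrees $2$ and $1$, respectively, which are simply connected. They are also limits of free isometric $\Z_2$-quotients of K\"ahler--Einstein del Pezzo surfaces of degrees $4$ and $2$, respectively.
\end{theorem}

Thus a K\"ahler--Einstein orbifold with $\lambda>0$ can be a limit of Einstein manifolds that are not K\"ahler. In particular, the hypothesis on the bubbles in \cite[Theorem~A]{LO} cannot be omitted.

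For $\lambda<0$ the two groups need not even be commensurable. Let $\Pi_g$ be the fundamental group of the closed orientable surface of genus $g\ge0$. For $\gamma=(\gamma_1,\gamma_2)$ put
\[
G_\gamma=(\Pi_{\gamma_1}\times\Pi_{\gamma_2})\rtimes\Z_2,
\]
where $\Z_2$ acts on both factors by hyperelliptic involutions.

\begin{theorem}\label{thm:neg}
Every unstable limit with $\lambda=-1$ is a quotient of the product $\Hyp\times\Hyp$ of hyperbolic planes. Moreover:
\begin{enumerate}[label=\arabic*.]
\item Let each of $G$ and $G'$ be either trivial or one of the groups $G_\gamma$. Then there are two noncollapsing sequences of K\"ahler--Einstein surfaces with $\Ric=-g$, with fundamental groups $G$ and $G'$, that have the same compact limit.
\item Conversely, suppose that $\lambda<0$ and that both sequences in Definition~\ref{def:unstable} are globally K\"ahler. Then for large $i$ each of $\pi_1(Y_i)$ and $\pi_1(Y_i')$ has a finite-index subgroup of the form $\Pi_a\times\Pi_b$.
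\end{enumerate}
\end{theorem}

We do not determine which lattices of $\Hyp\times\Hyp$ give unstable limits.

The restrictions in these three theorems come from a stability result that needs neither the Einstein nor the K\"ahler condition. Let $\cM(\kappa,D,\mathrm v)$ be the class of closed, connected, oriented Riemannian $4$-manifolds with
\[
|\Ric|+|W^+|\le\kappa,\qquad \diam\le D,\qquad \vol\ge\mathrm v>0 .
\]
Locally K\"ahler metrics have $|W^+|^2=\mathrm{scal}^2/24$, so for them the bound on $W^+$ follows from the Ricci bound. As in \cite{BB}, a convergent sequence \emph{induces} an orientation of its limit if the embeddings that realize the convergence on the regular part eventually preserve orientation. Some subsequence always does. For an oriented orbifold $X$ with singularities of type T, let $X^\sharp$ be the manifold obtained by replacing each singular point by its Milnor fiber; see Section~\ref{sec:T}.

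\begin{theorem}[Diffeomorphism stability]\label{thm:stab}
Let $Y_i\in\cM(\kappa,D,\mathrm v)$ converge to $X$ and induce an orientation on it. Then the singularities of $X$ are of type T, and $Y_i$ is orientation-preservingly diffeomorphic to $X^\sharp$ for all large $i$.

Consequently, there is $\varepsilon=\varepsilon(\kappa,D,\mathrm v)>0$ such that, among any three members of $\cM(\kappa,D,\mathrm v)$ at mutual Gromov--Hausdorff distance less than $\varepsilon$, two are diffeomorphic.
\end{theorem}

The Milnor fibers are negative definite, so this contains the stability of $b_2^+$ in \cite[Theorem~1.5]{BB}. For Einstein sequences the first assertion is essentially known. It goes back to Bando \cite[Theorem~3]{Ban}; see Ozuch \cite[Section~6.2]{Oz} and LeBrun--Ozuch \cite[Sections~2 and~5]{LO}. Kapovitch and Lott \cite{KL} carried out a related analysis for almost Ricci-flat manifolds with hyperk\"ahler bubbles, and \cite{BB} suggests that Bando's approach might extend to bounded Ricci curvature. Our proof combines the neck theorem of \cite{AC,CN}, a symplectic gluing like that of \cite[Section~4]{LO}, and the classification of symplectic fillings.

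\subsection{Structure of the Article}
Section~\ref{sec:mech} explains how the two orientations of an orbifold lead to two manifolds, and records the gluing theorems that we use. Sections~\ref{sec:flat}, \ref{sec:pos} and~\ref{sec:neg} prove Theorems~\ref{thm:flat}, \ref{thm:pos} and~\ref{thm:neg}. Section~\ref{sec:stab} proves Theorem~\ref{thm:stab} and depends only on Section~\ref{sec:T}.

\section{The Orientation Mechanism}\label{sec:mech}

\subsection{Singularities of Type T and the Manifold $X^\sharp$}\label{sec:T}

Let $L_a$ and $R_b$ denote left and right multiplication on $\HH=\R^4$, so that $\SO(4)=\{L_aR_b:|a|=|b|=1\}$. We orient $\HH$ by the complex structure $R_i$, and write $\Un(2)$ for its centralizer. Let $\rho_\pm:\SO(4)\to\SO(3)$ be the actions on $\Lambda^\pm$. Then $\ker\rho_+=\{L_a\}=\SU(2)$. For a finite group $\Gamma\subset\SO(4)$ we put
\[
\Gamma_0=\Gamma\cap\SU(2).
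\]
We say that $\Gamma$ has \emph{type T} if it is conjugate in $\SO(4)$ to a subgroup of $\SU(2)$, or to a cyclic group $\frac1{dn^2}(1,dna-1)\subset\Un(2)$ with $n\ge2$ and $\gcd(a,n)=1$. These are the quotient singularities that admit $\mathbb Q$-Gorenstein smoothings \cite{KSB}. The groups $\{\pm\Id\}$, $\langle L_i\rangle$ and $\langle R_i\rangle$ give $A_1$, $A_3$ and $\Ab_3$.

For $\Gamma\ne1$ of type T, write $\CC^2/\Gamma_0=\{f=0\}\subset\CC^3$ with $f$ weighted homogeneous. In the second case $f=xy-z^{dn}$, and $\Gamma/\Gamma_0=\Z_n$ acts with weights $(1,-1,a)$. The \emph{Milnor fiber} is
\[
F(\Gamma)=(\{f=t\}\cap B)/(\Gamma/\Gamma_0),
\]
where $B$ is a closed ball about the origin and $t>0$ is small. We let $F(1)$ be the $4$-ball. The manifold $F(\Gamma)$ is a negative definite Stein filling of the standard contact structure on $S^3/\Gamma$, and its first Chern class is torsion. The inclusion of the boundary induces the quotient map $\Gamma\to\Gamma/\Gamma_0=\pi_1F(\Gamma)$, and the universal cover is $F(\Gamma_0)$. If $\Gamma_0$ is cyclic, then $\chi(F(\Gamma_0))=|\Gamma_0|$.

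\begin{lemma}\label{lem:extend}
Let $\Gamma\subset\Un(2)$ be one of the groups listed above.
\begin{enumerate}[label=\arabic*.]
\item Any $\SO(4)$-conjugate of $\Gamma$ that lies in $\Un(2)$ is a $\Un(2)$-conjugate.
\item Every orientation-preserving diffeomorphism of $S^3/\Gamma$ extends to a diffeomorphism of $F(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\in\SO(4)$ satisfy $A\Gamma A^{-1}\subset\Un(2)$, so that the complex structure $A^{-1}R_iA$ is $\Gamma$-invariant. If $\Gamma\subset\SU(2)$, we can write $A=UC$ with $U\in\Un(2)$ and $C=R_b$. Otherwise $A^{-1}R_iA=\pm R_i$, and $A=UC$ with $C$ the identity or complex conjugation. In both cases $C$ normalizes $\Gamma$, which proves the first assertion.

A diffeomorphism of $S^3/\Gamma$ is isotopic to an isometry \cite{McC}. So for the second assertion we may assume that $\Gamma\neq1$, and it suffices to extend $C$ and $U$ when $A$ normalizes $\Gamma$. The map $R_b$ is isotopic to the identity, and complex conjugation preserves $\{xy-z^{dn}=t\}$. The normalizer of $\Gamma$ in $\Un(2)$ is compact, so we may choose the coordinates on $\CC^3$ such that it acts unitarily. Then $U$ multiplies $f$ by a constant of modulus one. After composing $U$ with a scalar $e^{i\theta}$, which does not change its isotopy class, this constant is $1$. Hence $U$ acts on $F(\Gamma)$.
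\end{proof}

If an oriented orbifold $X$ has only isolated singularities of type T, we remove a conical neighborhood of each singular point $p$ and glue in $F(\Gamma_p)$. By Lemma~\ref{lem:extend}, the resulting oriented manifold $X^\sharp$ does not depend on the gluing maps. The same principle underlies Manetti's theorem on diffeomorphic smoothings \cite{Man}.

\subsection{Reversing the Orientation}

We write $\Xb$ for $X$ with the opposite orientation, and $\Xb^\sharp$ for $(\Xb)^\sharp$. The use of the two orientations to control the two halves of the Weyl tensor is taken from \cite[Corollary~1.4]{BB}.

\begin{proposition}\label{prop:reduce}
Let $X$ be an unstable limit, scaled so that $\lambda\in\{1,0,-1\}$.
\begin{enumerate}[label=\arabic*.]
\item Along a subsequence, the two sequences induce opposite orientations, and $Y_i\cong X^\sharp$, $Y'_i\cong\Xb^\sharp$.
\item $X$ is singular, and each of its singular points is $A_1$, $A_3$ or $\Ab_3$.
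\item $X$ is the quotient of $S^2\times S^2$, $\R^4$ or $\Hyp\times\Hyp$, respectively, by a discrete group $\Delta$ of orientation-preserving isometries.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:stab}. If $X$ were smooth, both $Y_i$ and $Y_i'$ would be diffeomorphic to it.

Each local group $\Gamma$ has type T in both orientations. Hence $\rho_+(\Gamma)$ and $\rho_-(\Gamma)$ are both cyclic, and $\Gamma$ is abelian. It acts freely on $S^3$, so it is a cyclic group $\frac1m(1,q)$. The oriented singularity determines $q$ up to inversion modulo $m$, and reversing the orientation replaces $q$ by $-q$. Type T implies $m\mid(q+1)^2$, so we also have $m\mid(q-1)^2$. Therefore $m\mid4q$, and $m\mid 4$.

The convergence is smooth on the regular part. If $\lambda=0$, the two sequences give $W^+=0$ and $W^-=0$, and $X$ is flat. If $\lambda\ne0$, both $W^+$ and $W^-$ are parallel, with eigenvalues $\frac\lambda3(2,-1,-1)$. Locally their simple eigenlines give parallel complex structures of opposite orientations. The product of these splits the tangent bundle into two parallel planes, so $X$ is locally a product of surfaces of curvature $\lambda$. Finally, a complete orbifold modeled on a simply connected symmetric space is a quotient of that space.
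\end{proof}

For $X$ as in the proposition, the regular part has fundamental group $\Delta$. The theorems of van Kampen and Mayer--Vietoris give
\begin{equation}\label{eq:top}
\pi_1(X^\sharp)=\Delta/N,\qquad b_2^+(X^\sharp)=b_2^+(X),\qquad
\chi(X^\sharp)-\chi(\Xb^\sharp)=3(\#A_3-\#\Ab_3),
\end{equation}
where $N$ is generated by the subgroups $\Gamma_0$ of all point stabilizers $\Gamma\subset\Delta$. We also use the Gauss--Bonnet and signature formulas. For a locally K\"ahler--Einstein manifold $Y$ with Einstein constant $\lambda_Y$ they give
\begin{equation}\label{eq:GB}
(2\chi+3\tau)(Y)=\frac{\lambda_Y^2\vol(Y)}{2\pi^2}.
\end{equation}

\subsection{The Analytic Input}

All our metrics come from the following two gluing theorems.

\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item\label{G1} \emph{Partial resolutions} (Arezzo--Pacard \cite{AP}, with Kronheimer's ALE metrics \cite{Kro}). Let $(Z,\omega)$ be a compact Ricci-flat K\"ahler orbifold surface with ADE singularities and trivial canonical bundle. Let $\pi:Z'\to Z$ be the minimal resolution of some of its singular points. Consider the class that differs from $\pi^*[\omega]$ by a combination of exceptional curves and gives each of them area $\varepsilon$. For small $\varepsilon>0$ it contains a Ricci-flat K\"ahler orbifold metric. As $\varepsilon\to0$, these metrics converge smoothly to $\omega$ away from the exceptional curves.

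\item\label{G2} \emph{Smoothings} (Biquard--Rollin \cite{BR}, Spotti \cite{Spo}). Let $(W_t)$ be a flat projective family of surfaces over a disc. Suppose that $W_0$ has only $A_k$ singularities, has finite automorphism group, and carries an orbifold K\"ahler--Einstein metric with $\lambda=\pm1$. Suppose that the total space is smooth at the singular points of $W_0$. Then, for small $t>0$, the surface $W_t$ is smooth and K\"ahler--Einstein, and as $t\to0$ the metrics converge smoothly along the family away from the singular points. If $W_0$ is a nodal del Pezzo surface, the family may instead be locally trivial at some of the nodes, and the conclusion then holds for orbifold metrics \cite{Spo}.
\end{enumerate}

In \ref{G1}, the hypothesis of \cite{AP} on holomorphic vector fields holds because they are parallel, and the resulting constant scalar curvature metrics are Ricci-flat because $c_1=0$. In \ref{G2}, the family is locally $xy=z^{k+1}+a_{k-1}(t)z^{k-1}+\dots+a_0(t)$. Smoothness of the total space means $a_0'(0)\ne0$, which implies the nondegeneracy condition of \cite[Definition~1]{BR}.

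The metrics are unique in their K\"ahler classes, by the theorems of Calabi and of Bando--Mabuchi \cite{BM}. They are therefore invariant under holomorphic and antiholomorphic symmetries of the data, and the convergence passes to quotients. The volumes are cohomological and converge. The following standard observation then gives Gromov--Hausdorff convergence in all our applications.

\begin{lemma}\label{lem:GH}
Let $X$ and $Y_i$ be compact connected Einstein $4$-orbifolds with isolated singularities and the same Einstein constant, with $\vol Y_i\to\vol X$. Let $C_\delta\subset X$ be the complement of the $\delta$-balls about the singular points. Suppose that, for each small $\delta$ and large $i$, $C_\delta$ embeds in $Y_i$ with one complementary component for each singular point, and that the pulled-back metrics converge. Then $Y_i\to X$ in the Gromov--Hausdorff sense.
\end{lemma}

\begin{proof}
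For large $i$ the complement of $C_\delta$ has volume $O(\delta^4)$. If a point lies at distance $\eta\le1$ from $C_\delta$, its $\eta$-ball lies in this complement and has volume at least $c\eta^4$, by Bishop--Gromov. Hence $\eta=O(\delta)$. Each complementary component has connected boundary of diameter $O(\delta)$, and so has diameter $O(\delta)$ itself.
\end{proof}

\section{The Ricci-Flat Case}\label{sec:flat}

\subsection{The Actions and the Central Orbifolds}

Write $q=z_1+z_2j$, so that $L_i$ is scalar multiplication by $i$ on $\CC^2$. Put $\xi=(1+i)/2$. The two orbifolds of \cite{BB} are
\[
X_1=(\CC^2/\Z[i]^2)/\langle L_i\rangle,\qquad
X_2=(\CC^2/\Z[i]^2)/\langle L_i,D\rangle,\qquad
D(z_1,z_2)=(\bar z_1+\xi,\,i\bar z_2+\xi).
\]
For the other two, let $\cH=\Z\langle1,i,j,\frac12(1+i+j+k)\rangle$ be the Hurwitz order, and put $\xi_u=(1+u)/2$ for $u\in\{i,j,k\}$. On $\HH/\cH$ define
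\begin{equation}\label{eq:alpha}
\alpha_i(q)=iq+\xi_j,\qquad\alpha_j(q)=jq+\xi_i,\qquad\alpha_k(q)=kq+\xi_k,
\end{equation}
and set
\[
X_3=(\HH/\cH)/\langle\alpha_i,\alpha_j\rangle,\qquad
X_4=(\HH/\cH)/\langle\alpha_i,\alpha_j,R_i\rangle .
\]

Any compact oriented flat $4$-orbifold has the form $T/P$, where $T=\HH/\cL$ is a torus and $P$ is a finite group of isometries containing no nontrivial translation. We identify $P$ with its group of linear parts, and put $P_\pm=\rho_\pm(P)$. With $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$, consider the condition, up to conjugation in $\SO(4)$,
\begin{equation}\label{eq:star}
-\Id\in P\subset\{L_aR_b:a,b\in Q_8\},\quad\text{fixed points are isolated, and stabilizers are cyclic.}
\tag{$*$}
\end{equation}
It does not depend on the orientation or on the invariant flat metric.

Assume \eqref{eq:star}, and let $u,v$ range over $\{\pm i,\pm j,\pm k\}$. An element with linear part $L_uR_v$ is an involution whose linear part fixes a plane, so it has no fixed point on $T$. An element with linear part $L_u$ or $R_v$ has $|1-u|^4=4$ fixed points, which are among the sixteen fixed points of $-\Id$. Let $l$ and $m$ be the numbers of pairs $\pm L_u$ and $\pm R_v$ in $P$, and let $n=|P|/2$. The fixed sets of different pairs are disjoint, because stabilizers are cyclic. Thus $l,m\in\{0,1,3\}$, $l+m\le4$, and
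\begin{equation}\label{eq:count}
\begin{gathered}
\#A_3=\frac{8l}n,\qquad\#\Ab_3=\frac{8m}n,\qquad\#A_1=\frac{16-4l-4m}n,\\
|P_+|=\frac n{l+1},\qquad|P_-|=\frac n{m+1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:crystal}
Up to affine equivalence, the orbifolds satisfying \eqref{eq:star} with $l>m$ are exactly $X_1$, $X_2$, $X_3$ and $X_4$. They have
\[
(l,m,n)=(1,0,2),\quad(1,0,4),\quad(3,0,4),\quad(3,1,8),
\]
respectively.
\end{lemma}

\begin{proof}
We have $(l+1)(m+1)\le n\le4(m+1)$, and $n$ is a power of $2$. This leaves only the four listed triples.

\medskip
\noindent\textit{The case $(1,0,2)$:} Here we may take $P=\langle L_i\rangle$, with the origin at a fixed point. The lattice is a free $\Z[i]$-module of rank two, so we obtain $X_1$.

\medskip
\noindent\textit{The case $(1,0,4)$:} Now $P=\langle L_i,D\rangle$, with $L_i$ linear and $D(q)=\sigma q+t$. Since $l=1$ and $m=0$, the map $\sigma$ is an involution that anticommutes with $L_i$. Condition \eqref{eq:star} says that the four involutions $\pm D$, $\pm iD$ are free.

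Let $\cL_+\subset\cL$ be the fixed lattice of $\sigma$. The anti-invariant lattice is then $i\cL_+$. A lattice with an involution is a sum of invariant lattices of rank one and of copies of $\Z^2$ with the factors exchanged. So $\cL/(\cL_+\oplus i\cL_+)\cong\Z_2^c$, where $c\le2$ counts the summands of the second kind. If $c=2$, then $\sigma$ exchanges the factors in a splitting $T=T'\times T'$. The involution $D$ then has the form $(x,y)\mapsto(y+a,x-a)$, and has fixed points. If $c=0$, then $i\sigma$ exchanges $\cL_+$ and $i\cL_+$, and $iD$ has fixed points for the same reason. Hence $c=1$.

The nonzero element of the quotient is invariant under $i$. It is therefore represented by $(1-i)e_2/2$, for some basis $e_1,e_2$ of $\cL_+$. In the $\Z[i]$-basis $e_1,(1-i)e_2/2$ of $\cL$ we have $\sigma(z_1,z_2)=(\bar z_1,i\bar z_2)$. Since $D$ normalizes $\langle L_i\rangle$, the point $t$ is fixed by $L_i$, so $t_1,t_2\in\{0,\xi\}$. On $\CC/\Z[i]$, and for $a\in\{0,\xi\}$, the maps $z\mapsto\pm i\bar z+a$ always have fixed points, while the maps $z\mapsto\pm\bar z+a$ are free exactly when $a=\xi$. Thus $\pm D$ are free exactly when $t_1=\xi$, and $\pm iD$ are free exactly when $t_2=\xi$. This is $X_2$.

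\medskip
\noindent\textit{The case $(3,0,4)$:} Let $\alpha_u\in P$ have linear part $L_u$, for $u=i,j,k$. The fixed set of $-\Id$ is an affine space over $E=\frac12\cL/\cL\cong\Z_2^4$, and the fixed set of $\alpha_u$ is a coset of the plane $K_u=(1+u)E$. On $E$ we have $1+k=(1+i)j+(1+j)$, and cyclically. So each $K_u$ lies in the sum of the other two. If the three planes are not all equal, their pairwise sums coincide and have index at most two in $E$. Two of the three fixed sets then lie in the same coset of this sum, and they intersect, which is excluded. Therefore $(1+i)\cL=(1+j)\cL$. It follows that $\cL$ is stable under $(1+i)^{-1}(1+j)$, and is a left $\cH$-module. Left ideals of $\cH$ are principal, so we may assume $\cL=\cH$.

The ideal $(1+i)\cH$ is two-sided, with quotient $\mathbb F_4$. The common plane is $K=\{0,\xi_i,\xi_j,\xi_k\}$. Right multiplication makes it a line over $\mathbb F_4$, and $Q_8$ acts trivially on it from either side. Place the origin at one of the four fixed points of $-\Id$ that no $\alpha_u$ fixes, and write $\alpha_u(q)=uq+t_u$. The relations of $Q_8$ are equivalent to $t_u\in K$ and $t_k=t_i+t_j$. As $t_u\ne0$, they say that $\xi_u\mapsto t_u$ is a permutation of $K\setminus\{0\}$.

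A point $e/2$, with $e\in\cH$, is fixed by $\alpha_u$ exactly when $\xi_ue=t_u$. So the three fixed sets are disjoint exactly when the three ratios $t_u/\xi_u\in\mathbb F_4^\times$ are distinct. The even permutations of $\mathbb F_4^\times$ are $x\mapsto cx$ and the odd ones are $x\mapsto cx^2$, so this happens exactly for the odd permutations. Conjugation by $R_\omega$, for a unit $\omega\in\cH$ of order three, permutes the three resulting actions transitively. One of them is \eqref{eq:alpha}, and we obtain $X_3$.

\medskip
\noindent\textit{The case $(3,1,8)$:} The group is generated by an action as in the last case and by an element with linear part $R_v$. This element fixes the four remaining points, including the origin. It is therefore linear, and $v$ is a unit of $\cH$ of order four. After conjugating by a power of $R_\omega$ we may assume that $v=i$, while the permutation is any of the three odd ones. If $t_i=\xi_i$, then $\alpha_iR_i$ fixes $\xi_i/2$, which is excluded. The map $q\mapsto(1+i)q(1+i)^{-1}$ preserves $\cH$, commutes with $R_i$, and exchanges the other two odd permutations. So only $X_4$ can occur.

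It remains to check \eqref{eq:star} for $X_4$. The map $R_i$ commutes with each $\alpha_u$, and its fixed set $K$ is disjoint from theirs. In the coordinates $q=x_0+x_1i+x_2j+x_3k$, consider the following functions.
\[
\begin{array}{c|c|c|c|c}
u&uqi&t_u&\phi_+&\phi_-\\ \hline
i&(-x_0,-x_1,x_2,x_3)&(1+j)/2&x_2+x_3&x_0+x_1\\
j&(-x_3,-x_2,-x_1,-x_0)&(1+i)/2&x_0-x_3&x_0+x_3\\
k&(x_2,-x_3,x_0,-x_1)&(1+k)/2&x_0+x_2&x_0-x_2
\end{array}
\]
Each $\phi_\pm$ is integral on $\cH$, so it defines a map $T\to\R/\Z$. The involution $\pm\alpha_uR_i$ changes $\phi_\pm$ by $\frac12$. All six involutions are therefore free.
\end{proof}

\subsection{The Two Sequences}

The constructions in \cite{BB} resolve all singular points in a single complex structure, for which every nontrivial symmetry with a fixed point is antiholomorphic. There is no such structure for $\Xb_3$ or $\Xb_4$, because two symmetries and their product all have fixed points. We resolve one orbit at a time instead, and change the complex structure between steps.

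\begin{lemma}\label{lem:K3}
If $X=T/P$ satisfies \eqref{eq:star}, then $X$ is a noncollapsed limit of quotients of hyperk\"ahler $K3$ surfaces by free isometric actions of $P_+$.
\end{lemma}

\begin{proof}
Let $Z=T/(P\cap\SU(2))$ and $H=P_+$, so that $X=Z/H$. Then $Z$ is a hyperk\"ahler orbifold with ADE singularities, with K\"ahler forms $\omega_1,\omega_2,\omega_3$, and the action of $H$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each nontrivial element is an isometry that preserves one $\omega_a$ and reverses the other two.
\item Each point with nontrivial stabilizer is an $A_1$ point. Its stabilizer has order two, and the generator lifts in an orbifold chart to a map whose derivative $A$ satisfies $A^2=-\Id$.
\end{enumerate}
The points in (b) are those over the $\Ab_3$ points of $X$. We show how to remove one singular orbit from any pair $(Z,H)$ satisfying (a) and (b).

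\medskip
\noindent\textit{Resolving an orbit:} Since $H$ is abelian, all points of the orbit have the same stabilizer. After a cyclic relabeling, its nontrivial element, if there is one, reverses $\omega_1$. Let $\pi:Z'\to Z$ be the minimal resolution of this orbit for the complex structure of $\omega_1$. Every element of $H$ is holomorphic or antiholomorphic, so the action lifts to $Z'$.

The lifted action is free along the exceptional curves, by the argument of \cite[Section~3]{BB}. Indeed, a nontrivial stabilizer acts on its exceptional $\CP^1$ by $[z]\mapsto[Az]$ with $A$ antilinear, and $Az=\mu z$ would give $-z=|\mu|^2z$. Thus $Z'$ satisfies (b).

\medskip
\noindent\textit{The new hyperk\"ahler structure:} Let $\omega_1'$ be the Ricci-flat form given by \ref{G1}. Holomorphic elements of $H$ preserve its class and antiholomorphic ones reverse it, because all exceptional curves have the same area. By uniqueness, the same holds for $\omega'_1$ itself. The holomorphic form $\pi^*(\omega_2+i\omega_3)$ extends without zeros and is parallel. A positive multiple of it, $\omega'_2+i\omega_3'$, completes $\omega_1'$ to a hyperk\"ahler triple. The group $H$ acts on this triple with the same signs as before, so $Z'$ satisfies (a). By Lemma~\ref{lem:GH}, $Z'/H\to Z/H$ as $\varepsilon\to0$.

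\medskip
After finitely many steps we reach a smooth hyperk\"ahler surface with a free action of $H$. It contains a $(-2)$-sphere, so it is a $K3$ surface. By taking the successive parameters small enough, we make its quotient as close to $X$ as we wish, both in distance and in volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $X$ be one of $X_1,\dots,X_4$, with any flat metric. Lemma~\ref{lem:K3}, applied to $X$ and to $\Xb$, gives sequences with fundamental groups $P_+$ and $P_-$. By \eqref{eq:count}, the orders of these groups are $(1,2)$, $(2,4)$, $(1,4)$ and $(2,4)$, and the singularities are as stated. So $X$ is an unstable limit. By Theorem~\ref{thm:stab}, no third diffeomorphism type converges to it.

Conversely, let $X$ be an unstable limit with $\lambda=0$. By Proposition~\ref{prop:reduce}, $X=T/P$, where $-\Id\in P$, fixed points are isolated and stabilizers are cyclic. The left side of \eqref{eq:GB} is an integer, so $Y_i$ and $Y_i'$ are Ricci-flat for large $i$. They are not flat, since $X$ is singular. By \cite{Hit}, their fundamental groups are among $1$, $\Z_2$ and $\Z_2\times\Z_2$. By \eqref{eq:top}, these groups surject onto $P_+$ and $P_-$. Hence both $P_\pm$ are conjugate to diagonal subgroups of $\SO(3)$, and \eqref{eq:star} holds.

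If $l=m$, then $\chi(Y_i)=\chi(Y_i')$ by \eqref{eq:top} and \eqref{eq:count}. Since $\chi=24/|\pi_1|$, the two manifolds have the same Hitchin type. They are then diffeomorphic (see \cite{DK} for the third type), a contradiction. So $l>m$ in one of the orientations, and Lemma~\ref{lem:crystal} applies.
\end{proof}

\section{The Case of Positive Einstein Constant}\label{sec:pos}

\subsection{The Actions and the Central Orbifolds}

The fixed points of $s^2$ are $(0,0)$ and $(\infty,\infty)$, which $s$ fixes with eigenvalues $\pm i$, and $(0,\infty)$ and $(\infty,0)$, which $s$ exchanges. So $X_5$, with its complex orientation, has singularities $2A_3+A_1$. In $\langle s,r\rangle$, the element $sr$ fixes the last two points with eigenvalues $\pm i$. The fixed sets of $r$ and $s^2r$ are the orbits $\{(\pm1,\pm1)\}$ and $\{(\pm i,\pm i)\}$. So $X_6$ has singularities $2A_3+2A_1$.

\begin{lemma}\label{lem:posnec}
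An unstable limit with $\lambda=1$ is isometric to $X_5$ or $X_6$.
\end{lemma}

\begin{proof}
Write $X=(S^2\times S^2)/\Delta$ as in Proposition~\ref{prop:reduce}. By \eqref{eq:GB} and volume convergence, both $X^\sharp$ and $\Xb^\sharp$ have $2\chi+3\tau=8/|\Delta|$. In particular $|\Delta|$ divides $8$. Let $\omega_\pm$ be the sum and the difference of the two area forms. By \eqref{eq:top}, $b_2^+(X^\sharp)$ is $1$ if $\Delta$ preserves $\omega_+$, and $0$ otherwise. The same holds for $\Xb^\sharp$ and $\omega_-$.

\medskip
\noindent\textit{Exactly one form is preserved:} A locally K\"ahler--Einstein manifold with $\lambda>0$ has $\det W^+>0$. By LeBrun's classification \cite{LeB}, it is diffeomorphic to a del Pezzo surface or to one of five free quotients of del Pezzo surfaces. The quotients have $b_2^+=0$ and $2\chi+3\tau=4,4,3,2,1$. So the pair $(b_2^+,2\chi+3\tau)$ determines the diffeomorphism type unless it is $(1,8)$ or $(0,4)$. In the first case $\Delta$ would be trivial. In the second, $\Delta$ would be generated by an involution reversing $\omega_+$, whose derivative at a fixed point cannot be $-\Id$. Both are impossible, since $X$ has an isolated singular point. Hence the two values of $b_2^+$ differ, and we may assume that $\Delta$ preserves $\omega_+$ but not $\omega_-$.

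\medskip
\noindent\textit{The group:} Now $\Delta'=\Delta\cap(\SO(3)\times\SO(3))$ has index two, and the other elements are holomorphic and exchange the factors. Each of them is conjugate to a map $(x,y)\mapsto(y,\sigma x)$ with $\sigma\in\SO(3)$. This map fixes the points $(x,x)$ with $\sigma x=x$. These points must be isolated and have stabilizers of order at most four, so $\sigma$ is a half-turn. Thus every element outside $\Delta'$ has order four, and we may assume that $s\in\Delta$, with $\sigma(z)=-z$. If $|\Delta|=4$, we obtain $X_5$.

Suppose that $|\Delta|=8$. If $\Delta'$ were cyclic, its generator would have square $(\sigma,\sigma)$ and would fix $(0,0)$. That point would have a stabilizer of order eight. So $\Delta'$ is generated by $(\sigma,\sigma)$ and another involution $(\beta,\beta')$. Both projections of $\Delta'$ are injective, because fixed points are isolated. Conjugation by $s$ sends $(\beta,\beta')$ to $(\beta',\beta)$, so $\beta'=\beta$ or $\beta'=\sigma\beta$. In the second case $s\circ(\beta,\beta')$ has order two, which is excluded. Finally, a rotation of both factors about the axis of $\sigma$ brings $\beta$ to the form $z\mapsto1/z$. We obtain $X_6$.
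\end{proof}

\subsection{The Two Sequences}

\begin{lemma}\label{lem:pos1}
The orbifolds $X_5$ and $X_6$ are limits of smooth K\"ahler--Einstein del Pezzo surfaces of degrees $2$ and $1$.
\end{lemma}

\begin{proof}
This is part of the moduli theory developed in \cite{OSS,LWX}. The two orbifolds are del Pezzo surfaces of these degrees with ADE singularities, so they are smoothable \cite{HP}. They are K\"ahler--Einstein, hence K-polystable \cite{Berman}. The smooth fibers of a smoothing are K\"ahler--Einstein by \cite{Tian}. In a $\mathbb Q$-Gorenstein smoothing of a K-polystable Fano variety by K\"ahler--Einstein manifolds, the fibers converge in the Gromov--Hausdorff sense to the K\"ahler--Einstein central fiber \cite{LWX}.
\end{proof}

\begin{lemma}\label{lem:pos2}
The orbifolds $X_5$ and $X_6$ are limits of quotients of smooth K\"ahler--Einstein del Pezzo surfaces of degrees $4$ and $2$ by free antiholomorphic isometric involutions.
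\end{lemma}

\begin{proof}
\noindent\textit{Real models:} We reverse the orientation by using the holomorphic coordinates $(z,\zeta)=(z,\bar w)$. Then $s(z,\zeta)=(\bar\zeta,-\bar z)$ is antiholomorphic. Put $a=z\zeta$ and $b=z/\zeta$. The functions $1,a^{\pm1},b^{\pm1}$ embed $\widetilde W_0=(\CP^1\times\CP^1)/\langle s^2\rangle$ in $\CP^4$ as the four-nodal quartic. We use the basis
\[
x_0=1,\quad x_1=\tfrac i2(a+a^{-1}),\quad x_2=\tfrac i2(b+b^{-1}),\quad
u=\tfrac12(b-b^{-1}),\quad v=\tfrac i2(a-a^{-1}).
\]
Since $s$ sends $(a,b)$ to $(-\bar a,-1/\bar b)$, it acts by complex conjugation $c$ of these coordinates. The map $r$ changes the signs of $u$ and $v$. With $y=uv$ we obtain
\begin{align*}
\widetilde W_0&=\{v^2=x_0^2+x_1^2,\ u^2=-(x_0^2+x_2^2)\}\subset\CP^4,\\
W_0=\widetilde W_0/\langle r\rangle&=\{y^2=-(x_0^2+x_1^2)(x_0^2+x_2^2)\}\subset\mathbb P(1,1,1,2),
\end{align*}
and $\Xb_5=\widetilde W_0/\langle c\rangle$, $\Xb_6=W_0/\langle c\rangle$. The surface $W_0$ is the double plane branched along four lines in general position, so its automorphism group is finite. Its six nodes lie over $[0:0:1]$, $[0:1:0]$ and $[1:\pm i:\pm i]$.

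\medskip
\noindent\textit{The sequence for $X_6$:} Consider the family
\[
y^2=-(x_0^2+x_1^2)(x_0^2+x_2^2)-t(x_0^4+x_1^4+x_2^4).
\]
The coefficient of $t$ vanishes at none of the nodes, so \ref{G2} applies. For $t>0$ the right side is negative definite, so $c$ acts freely on the fiber. The quotients converge to $\Xb_6$.

\medskip
\noindent\textit{The sequence for $X_5$:} The surface $\widetilde W_0$ has holomorphic vector fields, so we apply \ref{G2} to a partial smoothing of $W_0$ instead. Put
\[
q_1=x_0^2+x_1^2+tx_2^2,\qquad q_2=x_0^2+x_2^2+tx_1^2,
\]
and
\[
W_t=\{y^2=-q_1q_2\},\qquad\widetilde W_t=\{v^2=q_1,\ u^2=-q_2\}.
\]
The total space of $(W_t)$ is smooth at the nodes over $[0:0:1]$ and $[0:1:0]$. At the other four nodes the family is locally trivial, because $q_1,q_2$ are local coordinates on the plane. So $W_t$ carries K\"ahler--Einstein orbifold metrics converging to that of $W_0$.

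For small $t>0$ the conics $q_1=0$ and $q_2=0$ are smooth and transverse. Hence $\widetilde W_t$ is a smooth del Pezzo surface of degree four. The map $\widetilde W_t\to W_t$ is the quotient by $r$, which has four isolated fixed points, so the metrics lift to smooth K\"ahler--Einstein metrics. Since $q_2$ is positive definite, $c$ acts freely on $\widetilde W_t$. By Lemma~\ref{lem:GH}, the quotients $\widetilde W_t/\langle c\rangle$ converge to $\Xb_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
The sequences of Lemmas~\ref{lem:pos1} and~\ref{lem:pos2} have constant volume and fundamental groups $1$ and $\Z_2$. So $X_5$ and $X_6$ are unstable limits, and by Lemma~\ref{lem:posnec} there are no others.
\end{proof}

\section{The Case of Negative Einstein Constant}\label{sec:neg}

\subsection{The Actions and the Central Orbifold}

Fix $\gamma=(\gamma_1,\gamma_2)$. For $k=1,2$, choose real binary forms $f_k$ and $p_k$ such that $f_kp_k$ has simple roots and
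\[
\deg f_k=2\gamma_k+2,\qquad\gamma_k+1+\deg p_k=2e_k,\qquad e_k\ge2 .
\]
Define double covers $C_k\to D_k\to\CP^1$ by
\[
u_k^2=f_k,\qquad y_k^2=u_kp_k,
\]
where $u_k$ and $y_k$ take values in $\cO(\gamma_k+1)$ and $\cO(e_k)$. The curve $D_k$ has genus $\gamma_k$. The cover $C_k\to D_k$ has $4e_k$ branch points, so $C_k$ is hyperbolic. It has the automorphism $h_k(u_k,y_k)=(-u_k,iy_k)$ of order four. Set
\[
N_0=(C_1\times C_2)/\langle(h_1,h_2^{-1})\rangle,\qquad
M_0=(C_1\times C_2)/\langle(h_1,h_2)\rangle,
\]
each with the product of the hyperbolic metrics. Complex conjugation on $C_2$ is an isometry that conjugates $h_2$ to $h_2^{-1}$. It therefore induces an orientation-reversing isometry $N_0\to M_0$.

Both surfaces are finite covers of $Q=\CP^1\times\CP^1$. Their singular points lie over the finite set $\mathcal G=\{f_1p_1=f_2p_2=0\}$. Any quotient of a product of hyperbolic curves by a finite group with isolated fixed points has ample canonical class, and hence finite automorphism group.

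\subsection{The Two Sequences}

We use a standard consequence of the Lefschetz theorem.

\begin{lemma}\label{lem:lef}
A double cover $S'\to S$ of smooth projective surfaces, branched along an ample divisor, induces an isomorphism of fundamental groups.
\end{lemma}

\begin{proof}
The branch curve is smooth and connected, with affine complement. So $S$ is obtained from a tubular neighborhood $U$ of this curve by attaching handles of index at least two. The surface $S'$ is obtained from the preimage $U'$ by attaching the two lifts of each handle. The map $U'\to U$ is a homotopy equivalence, and the lifted $2$-handles impose the same relations as the original ones.
\end{proof}

\begin{lemma}\label{lem:neg}
The orbifold $N_0$ is a limit of simply connected K\"ahler--Einstein surfaces $N_t$. The orbifold $M_0$ is a limit of K\"ahler--Einstein surfaces $M_t$ with $\pi_1(M_t)\cong G_\gamma$.
\end{lemma}

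\begin{proof}
Choose sections $A$ of $\cO(2\gamma_1+2,2\gamma_2+2)$ and $B$ of $\cO(2e_1,2e_2)$ over $Q$ that vanish nowhere on $\mathcal G$.

\medskip
\noindent\textit{The surfaces $N_t$:} In the total space of $\cO(\gamma_1+1,\gamma_2+1)\oplus\cO(e_1,e_2)$ put
\[
N_t=\{w^2=f_1f_2+tA,\quad z^2=wp_1p_2+tB\}.
\]
For $t=0$ this surface has $A_3$ points over $f_1=f_2=0$, has $A_1$ points over the rest of $\mathcal G$, and is smooth elsewhere. It is thus normal, and the finite birational map given by $w=u_1u_2$, $z=y_1y_2$ identifies it with $N_0$.

At each singular point the two equations have independent differentials on the total space. Over $f_1=f_2=0$ these are, up to sign, $A\,dt$ and $p_1p_2\,dw+B\,dt$. At the other singular points the second is $B\,dt$, and the first is not a multiple of $dt$. So \ref{G2} applies.

The map $N_t\to Q$ is a composition of two flat double covers with ample branch divisors. The intermediate surface is smooth because $N_t$ is smooth and the covers are flat. By Lemma~\ref{lem:lef}, $N_t$ is simply connected.

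\medskip
\noindent\textit{The surfaces $M_t$:} Consider the double covers of $D_1\times D_2$ given by
\[
\widetilde M_t=\{z^2=u_1u_2p_1p_2+tB\}.
\]
The central fiber is $(C_1\times C_2)/\langle(h_1^2,h_2^2)\rangle$. Its singular points are nodes over $\mathcal G$, where $B\ne0$, so \ref{G2} applies. The involution
\[
\iota(u_1,u_2,z)=(-u_1,-u_2,-z)
\]
acts holomorphically on the family, and $\widetilde M_0/\langle\iota\rangle=M_0$. At a fixed point we have $u_1=u_2=z=0$. Such a point lies over $\mathcal G$ and has $tB=0$, so $t=0$. Hence, for small $t>0$, the quotients $M_t=\widetilde M_t/\langle\iota\rangle$ are smooth K\"ahler--Einstein surfaces, and they converge to $M_0$.

The map $\widetilde M_t\to D_1\times D_2$ is an isomorphism on $\pi_1$ by Lemma~\ref{lem:lef}. It intertwines $\iota$ with the product of the hyperelliptic involutions. So $\pi_1(M_t)$ is the orbifold fundamental group of $(D_1\times D_2)/\Z_2$, which is $G_\gamma$.
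\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
The first sentence of the theorem is part of Proposition~\ref{prop:reduce}.

\medskip
\noindent\textit{Realizing the pairs:} Since $N_0$ and $M_0$ are isometric, Lemma~\ref{lem:neg} settles the case in which $G$ or $G'$ is trivial. For the pair $(G_\gamma,G_{\gamma'})$, carry out the construction for both $\gamma$ and $\gamma'$, with $f_kp_k$ coprime to $f'_kp'_k$. Consider
\[
Y_t=M_t\times_QN'_t,\qquad Y_t'=N_t\times_QM'_t .
\]
The curves $\widehat C_k=C_k\times_{\CP^1}C'_k$ are smooth, since the two branch loci are disjoint. They are connected, since $C_k$ is totally ramified over a point where $C_k'$ is unramified. The surfaces $Y_0$ and $Y_0'$ are quotients of $\widehat C_1\times\widehat C_2$ by $\Z_4\times\Z_4$, and complex conjugation on $\widehat C_2$ again gives an isometry between them.

The singular points of $\widetilde M_0\times_QN_0'$ lie over $\mathcal G\cup\mathcal G'$. Near each of them, one of the two factors is unramified over $Q$ for small $t$. So the local computations of Lemma~\ref{lem:neg} show that \ref{G2} applies to $\widetilde M_t\times_QN'_t$. Dividing by $\iota$, we find that the $Y_t$ are smooth K\"ahler--Einstein surfaces converging to $Y_0$. The map $Y_t\to M_t$ is a composition of two double covers with ample branch divisors, so $\pi_1(Y_t)\cong G_\gamma$. In the same way, $Y'_t\to Y_0'$ and $\pi_1(Y_t')\cong G_{\gamma'}$.

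\medskip
\noindent\textit{The converse:} It suffices to argue along a subsequence as in Proposition~\ref{prop:reduce}, and to treat $\pi_1(X^\sharp)=\Delta/N$. The K\"ahler forms of the two sequences subconverge to parallel forms of opposite orientations. Thus $\Delta$ preserves both area forms, and is a cocompact lattice in $\mathrm{PSL}_2(\R)\times\mathrm{PSL}_2(\R)$. The normal subgroup $N$ is nontrivial and is generated by torsion elements. If $\Delta$ is irreducible, then $\Delta/N$ is finite by Margulis' normal subgroup theorem \cite{Mar}, and we take $a=b=0$.

For reducible $\Delta$ we adapt an argument of Bauer, Catanese, Grunewald and Pignatelli \cite{BCGP}. The projections $T_1,T_2$ of $\Delta$ are cocompact Fuchsian groups, and the intersection $\Delta_k$ of $\Delta$ with the $k$-th factor has finite index in $T_k$. Let $N_k\subset T_k$ be the projection of $N$. Then $N$ contains $[N_1,\Delta_1]\times[N_2,\Delta_2]$.

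The group $N_k/[N_k,\Delta_k]$ is generated by finitely many torsion elements, because $T_k$ has finitely many $\Delta_k$-conjugacy classes of torsion elements. So its abelianization is finite. The image of $N_k\cap\Delta_k$ is central and has finite index, so its commutator subgroup is finite by Schur's theorem. The group is therefore finite, and $N$ has finite index in $N_1\times N_2$. Hence
\[
\Delta/N\longrightarrow T_1/N_1\times T_2/N_2
\]
has finite kernel, and its image has finite index. Each $T_k/N_k$ is the fundamental group of a closed orientable $2$-orbifold, so it is virtually some $\Pi_g$.

By passing to the centralizer of the kernel and then to a smaller subgroup, we find a finite-index subgroup of $\Delta/N$ that is a central extension of some $\Pi_g\times\Pi_{g'}$ by a finite abelian group. Let $d$ be the order of that group. On passing to the mod $d$ homology covers of the two surfaces, the extension class vanishes by the K\"unneth formula. The extension thus splits over a finite-index subgroup $\Pi_a\times\Pi_b$.
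\end{proof}

\section{Stability of the Diffeomorphism Type}\label{sec:stab}

\subsection{Anti-Self-Dual ALE Orbifolds}

\begin{lemma}\label{lem:filling}
Let $\Gamma\subset\Un(2)$ be a finite group acting freely on $S^3$. Let $V$ be a symplectic filling of the standard contact structure on $S^3/\Gamma$, with $c_1(V)=0$ in $H^2(V;\R)$. Then $\Gamma$ has type T, and $V$ is orientation-preservingly diffeomorphic to $F(\Gamma)$.
\end{lemma}

\begin{proof}
A symplectic $(-1)$-sphere has Chern number one, so $V$ is minimal. If $\Gamma=1$, then $V$ is a ball, by the theorem of Gromov and McDuff. In general, every minimal filling of $S^3/\Gamma$ is diffeomorphic, as an oriented manifold, to the Milnor fiber $M$ of some smoothing of $\CC^2/\Gamma$. This is proved in \cite{OO} for $\Gamma\subset\SU(2)$, in \cite{Lis,NP} for cyclic groups, and in \cite{PPSU}, building on \cite{BO}, in general.

The rational number $c_1^2-2\chi-3\tau$ of a filling depends only on the contact boundary \cite{Gom}. Hence $c_1^2(M)=c_1^2(V)=0$. By \cite[Theorem~3.9]{KSB}, $M$ is the general fiber of a $\mathbb Q$-Gorenstein smoothing of a partial resolution $S\to\CC^2/\Gamma$, where $S$ has singularities of type T and $K_S$ is relatively ample. Then $K_S^2=c_1^2(M)=0$. The exceptional curves span a negative definite lattice, and $K_S$ is positive on each of them, so there are none. Thus $S=\CC^2/\Gamma$, the group $\Gamma$ has type T, and $M=F(\Gamma)$.
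\end{proof}

For an ALE orbifold $Z$ with singularities of type T, we write $Z^\sharp$ for the compact manifold obtained by filling in the singular points as before and cutting off the end along a large sphere. For smooth $Z$, the next lemma follows from the classification of Kronheimer, \c Suvaina and Wright; see \cite[Section~2]{LO}.

\begin{lemma}\label{lem:ALE}
Let $Z$ be an oriented Ricci-flat ALE $4$-orbifold with $W^+=0$, with finitely many singular points, all of type T, and with group $\Gamma$ at infinity. Then $\Gamma$ has type T and $Z^\sharp\cong F(\Gamma)$ as oriented manifolds.
\end{lemma}

\begin{proof}
\noindent\textit{The holonomy of $\Lambda^+$:} The curvature assumptions say that $\Lambda^+$ is flat on the regular part. Let $H\subset\SO(3)$ be its holonomy group, and let $\widetilde Z\to Z$ be the corresponding connected orbifold cover. Then $\widetilde Z$ is complete and hyperk\"ahler, with local groups $(\Gamma_q)_0$. It has only one end. Otherwise the splitting theorem \cite{BZ} would make it the product of a line and a compact orbifold, which contradicts Euclidean volume growth. Hence $\Gamma$, the fundamental group of the end of $Z$, surjects onto $H$.

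In the ALE chart, parallel self-dual forms are asymptotic to constant ones. So $H=\rho_+(\Gamma)$, and $\widetilde Z$ is ALE with group $\Gamma_0$ at infinity.

\medskip
\noindent\textit{The case of cyclic $H$:} There is a parallel self-dual form $\omega$, which is a K\"ahler form. We choose the ALE chart so that $\omega$ is asymptotic to the standard form; then $\Gamma\subset\Un(2)$. Large spheres are of contact type, and by Gray's theorem their contact structure is the standard one.

By the equivariant Darboux theorem and Lemma~\ref{lem:extend}, a neighborhood of each singular point $q$ is symplectomorphic to a ball in the standard model $\CC^2/\Gamma_q$. We may therefore replace it symplectically by a small copy of $F(\Gamma_q)$. This makes $Z^\sharp$ a symplectic filling of $S^3/\Gamma$. Its real first Chern class vanishes on the regular part of $Z$, which is Ricci-flat, and on each $F(\Gamma_q)$. These pieces meet along rational homology spheres, so the class vanishes on $Z^\sharp$. Lemma~\ref{lem:filling} now gives the result.

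\medskip
\noindent\textit{The group $H$ is cyclic:} Suppose it is not. For a group acting freely on $S^3$, one of $\rho_\pm(\Gamma)$ is cyclic \cite[Section~4]{Sco}. So we may assume that $\Gamma\subset\{L_aR_b:a\in S^1\}$, and then $\Gamma_0$ is cyclic and central in $\Gamma$. The previous step applies to $\widetilde Z$ and gives $\widetilde Z^\sharp\cong F(\Gamma_0)$. The covers $F((\Gamma_q)_0)\to F(\Gamma_q)$ extend $\widetilde Z\to Z$ to an unbranched cover $\widetilde Z^\sharp\to Z^\sharp$. Therefore
\[
|H|\quad\text{divides}\quad\chi(F(\Gamma_0))=|\Gamma_0| .
\]

If $H$ contains $\Z_2\times\Z_2$, then a Sylow $2$-subgroup of $\Gamma$ is noncyclic and has a central subgroup of order four. This is impossible, since a noncyclic $2$-group acting freely on $S^3$ is generalized quaternion.

Otherwise $H$ is dihedral of order $2n$, with $n\ge3$ odd. The preimage $C\subset\Gamma$ of $\Z_n$ is abelian and acts freely, so it is cyclic. Let $p$ be a prime dividing $n$. An element of $\Gamma\setminus C$ acts on the $p$-part of $C$ by an automorphism of order two, hence by inversion. But it centralizes the $p$-part of $\Gamma_0$, which is nontrivial. This is again a contradiction.
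\end{proof}

\subsection{Induction on the Order of the Local Group}

Let $\mathcal V(x,r)$ be the volume of $B_r(x)$ divided by the volume of an $r$-ball in the $4$-dimensional space form of curvature $-\kappa$. It is nonincreasing in $r$. We use the following facts from \cite{And,BKN,AC,CN}. They concern pointed sequences $(Y_i,s_i^{-2}g_i,y_i)$, where $(Y_i,g_i)\in\cM(\kappa,D,\mathrm v)$ and either $s_i\equiv1$ or $s_i\to0$.

\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item\label{C1} \emph{Compactness.} A subsequence converges to an oriented orbifold with finitely many singular points. Volumes of balls converge, and the volume density at a point $p$ is $1/|\Gamma_p|$. On the regular part the metrics converge in $C^{1,\alpha}$ and weakly in $W^{2,2}$. If $s_i\to0$, the limit is a Ricci-flat ALE orbifold.

\item\label{C2} \emph{Necks} (\cite{AC}, \cite[Section~8]{CN}). For each $\Gamma$, the following holds if $\delta>0$ is small enough. Suppose that $4r'<r\le\delta$, that $B_{2r}(x)$ is $\delta r$-close to the corresponding ball about the vertex of $\R^4/\Gamma$, and that $\bigl|\mathcal V(x,t)-1/|\Gamma|\bigr|\le\delta$ for $r'/2\le t\le2r$. Then, up to a small adjustment of its boundary, the annulus $B_r(x)\setminus B_{r'}(x)$ is diffeomorphic to the corresponding annulus in $\R^4/\Gamma$. On every dyadic subannulus, the pulled-back metric is $C^1$-close to the flat one after scaling.
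\end{enumerate}

When $s_i\to0$, the bound on $W^+$ and the weak $W^{2,2}$ convergence show that the limit has $W^+=0$. This is our only use of that bound.

Let $p$ be a point in a limit as in \ref{C1}. A small cross-section $S^3/\Gamma_p$ around $p$ embeds in $Y_i$ for large $i$, and there it bounds a compact domain close to $p$. We call this domain the \emph{cap} $V_i(p)$.

\begin{lemma}\label{lem:cap}
For every such limit and every point $p$, the group $\Gamma_p$ has type T. Along a subsequence, $V_i(p)\cong F(\Gamma_p)$ as oriented manifolds.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma_p|$, for all sequences at once. At a regular point the cap is a ball. So let $\theta=1/|\Gamma_p|<1$, and take $y_i\to p$.

\medskip
\noindent\textit{Choosing the scale:} Fix $\delta<1-\theta$ as in \ref{C2}. Choose $r\le\delta$ so small that $p$ is the only singular point in $B_{4r}(p)$, that $\mathcal V(p,2r)>\theta-\delta$, and that $B_{2r}(p)$ is $\delta r/2$-close to the ball in the cone. Let $r_i$ be the least radius for which
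\[
\mathcal V(x_i,r_i)\le\theta+\delta\qquad\text{for some }x_i\in\overline{B_r(y_i)} .
\]
It is positive, because $Y_i$ is smooth. It tends to zero, because $\mathcal V(p,t)\le\theta$ for all $t>0$. Moreover $x_i\to p$, because near a regular point the volume ratios at small scales are close to one. By monotonicity, $|\mathcal V(x_i,t)-\theta|\le\delta$ for $r_i\le t\le2r$ and large $i$. So \ref{C2} applies between the radii $2r_i$ and $r$.

\medskip
\noindent\textit{The bubble:} Rescale by $r_i^{-2}$ at $x_i$. A subsequence converges to a Ricci-flat ALE orbifold $Z$ with $W^+=0$. By \ref{C2}, the region of $Y_i$ between a large sphere of $Z$ and $\partial V_i(p)$ is a product. Spherical space forms that are diffeomorphic as oriented manifolds are isometric as oriented manifolds, so the group at infinity of $Z$ is $\Gamma_p$.

By the minimality of $r_i$, every ball of radius less than one in $Z$ has Euclidean volume ratio at least $\theta+\delta$. Hence $|\Gamma_q|<|\Gamma_p|$ at every singular point $q$ of $Z$. By induction, each $\Gamma_q$ has type T, and $V_i(q)\cong F(\Gamma_q)$ along a subsequence.

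The cap $V_i(p)$ is the union of the product region, a compact piece of the regular part of $Z$, and the caps $V_i(q)$. By Lemma~\ref{lem:extend} it is diffeomorphic to $Z^\sharp$. Lemma~\ref{lem:ALE} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
For large $i$, the manifold $Y_i$ is the union of the caps at the singular points of $X$ and a copy of the complement in $X$ of small neighborhoods of these points. By Lemmas~\ref{lem:cap} and~\ref{lem:extend}, the singularities have type T, and every subsequence has a further subsequence along which $Y_i\cong X^\sharp$. Hence $Y_i\cong X^\sharp$ for all large $i$.

If the second assertion failed, there would be three sequences with a common limit whose $i$-th terms are pairwise nondiffeomorphic. Along a subsequence, two of them induce the same orientation. This contradicts the first assertion.
\end{proof}

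\begin{remark}
The bound on $W^+$ cannot be dropped. At each of the six $A_3$ points of $X_3$ we may insert either an $A_3$ gravitational instanton or the free $\Z_2$-quotient of the Eguchi--Hanson space with its orientation reversed. At the $A_1$ point we insert an Eguchi--Hanson space. Scaling these spaces by $\varepsilon$ and interpolating with the flat metric on fixed annuli gives metrics with $|\Ric|=O(\varepsilon^4)$ that converge to $X_3$. Their Euler characteristics take the seven values $6,9,\dots,24$.
\end{remark}

\end{document}
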